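\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Blow-up of Hartree-type Dirac systems]{Finite time blow-up of Hartree-type nonlinear Dirac systems at critical scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} 35Q41, 35Q55, 35B44.}
\thanks{{\it Key words and phrases.} Dirac equation, Hartree-type nonlinearity, Yukawa potential, Coulomb potential, large data, blow-up, concentration of charge, zero mode.}

\begin{abstract}
We study large solutions of three-dimensional Dirac systems with the two standard Hartree-type interactions, the scalar one with Yukawa or Coulomb potential and the electrostatic one with Coulomb potential. These systems are $L^2$-critical. We show that global existence can fail for large data. For an explicit Hamiltonian system of two spinors, and for a family of systems of three spinors, we construct solutions with smooth compactly supported data which concentrate a fixed amount of charge at one point in finite time. The masses and the screening parameter are arbitrary, the critical norms with angular regularity stay bounded, and the rate of concentration can be prescribed to be arbitrarily fast. The same holds for a single charge-conserving Dirac equation with Yukawa potential. The coupling constants in these results obey algebraic relations, and the large data problem for one spinor with purely scalar interaction remains open.
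\end{abstract}

\maketitle

\section{Introduction}
This paper deals with the formation of singularities for Dirac systems with Hartree-type nonlinearity on $\mathbb R^{1+3}$. The system of interest is
\begin{align}\label{main-eq}
\left\{\begin{aligned}
&-i\gamma^\mu\partial_\mu\psi_j+m_j\psi_j=(g_j\phi-e_jA\gamma^0)\psi_j,\qquad j=1,\dots,n,\\
&\phi=V_b*\sum_{k=1}^n g_k\,\psi_k^\dagger\gamma^0\psi_k,\qquad A=V_0*\sum_{k=1}^n e_k|\psi_k|^2,
\end{aligned}\right.
\end{align}
where
\begin{align*}
V_b(x)=\frac1{4\pi}\frac{e^{-b|x|}}{|x|}\qquad(b\ge0)
\end{align*}
is the Yukawa potential for $b>0$ and the Coulomb potential for $b=0$.

The unknowns are the spinors $\psi_j:\mathbb R^{1+3}\to\mathbb C^4$, and we write $\psi=(\psi_1,\dots,\psi_n)$. The masses $m_j$, the scalar couplings $g_j$ and the electric charges $e_j$ are real constants. The index $\mu$ is summed over $0,1,2,3$, with $\partial_0=\partial_t$. In terms of the Pauli matrices $\boldsymbol\sigma=(\sigma^1,\sigma^2,\sigma^3)$ we use the representation
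\begin{align*}
\beta=\gamma^0=\begin{bmatrix}I&0\\0&-I\end{bmatrix},\qquad
\alpha^k=\gamma^0\gamma^k=\begin{bmatrix}0&\sigma^k\\ \sigma^k&0\end{bmatrix},\qquad
\gamma^5=\begin{bmatrix}0&I\\I&0\end{bmatrix}.
\end{align*}

The system \eqref{main-eq} describes Dirac fields coupled to a scalar meson and to the electromagnetic field, when retardation and the magnetic field are neglected. Related Dirac--Hartree systems appear in the relativistic mean-field theory of nuclei \cite{rota}. For $n=1$ and $(e_1,g_1)=(0,1)$ it becomes
\begin{align}\label{scalar-eq}
-i\gamma^\mu\partial_\mu\psi+m\psi=\big(V_b*(\psi^\dagger\gamma^0\psi)\big)\psi,
\end{align}
and for $(e_1,g_1)=(1,0)$ it is the electrostatic model which goes back to Chadam and Glassey \cite{chagla}.

Smooth solutions of \eqref{main-eq} conserve each charge $\|\psi_j(t)\|_{L^2_x}^2$ and the energy
\begin{align*}
\sum_{j=1}^n\int\psi_j^\dagger(-i\alpha\cdot\nabla+m_j\beta)\psi_j\,dx+\frac12\int\big(|\nabla A|^2-|\nabla\phi|^2-b^2\phi^2\big)\,dx .
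\end{align*}
If $m_j=b=0$, the dilation $\psi\mapsto\lambda^{-3/2}\psi(t/\lambda,x/\lambda)$ is a symmetry, so that $L^2_x$ is the critical space. The energy is unbounded from above and from below and does not control any stronger norm. The nonlinearity is locally Lipschitz on $H^s$ for every integer $s\ge2$. Hence smooth compactly supported data give rise to a unique maximal smooth solution.

Small solutions have been studied by many authors. For \eqref{scalar-eq} with $b>0$, Tesfahun \cite{tes} and Yang \cite{yang} proved global well-posedness and scattering in $H^s$, $s>0$. Cho, Hong and Lee \cite{chl} reached the critical regularity for $m,b>0$ in the space $L^{2,\sigma}_x=(1-\Delta_{\mathbb S^2})^{-\sigma/2}L^2_x$ with any $\sigma>0$, and they found an obstruction to scattering for $b=0$. Hong \cite{hong} extended the critical theory to the massless case and to the density $|\psi|^2$. For modified scattering with the Coulomb potential see \cite{ckly}.

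Much less is known for large data. There is a conditional result, which assumes a bound for a controlling space-time norm \cite{chl2}, and there are large global solutions near a subspace defined by charge conjugation \cite{cho}. The question of arbitrary data is recorded as open in \cite{hong}. Blow-up is known for two neighbouring equations. For the boson star equation it was proved by Fr\"ohlich and Lenzmann \cite{frolen} with a virial argument, which needs a positive kinetic energy. For the cubic Dirac equation, which is supercritical with respect to the charge, it was recently proved by Dong and Zhao \cite{dongzhao}. We are not aware of an earlier blow-up result for an $L^2$-critical Dirac system of Hartree type in three dimensions.

\subsection*{Blow-up for Hamiltonian systems}
We call a smooth function $\lambda:(-1,0)\to(0,\infty)$ an \emph{admissible rate} if $\lambda(t)\to0$ as $t\uparrow0$ and, for $t$ near $0$,
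\begin{align}\label{rate}
|\partial_t^k\log\lambda(t)|\le C_{k,\epsilon}\,\lambda(t)^{-\epsilon}\qquad\text{for all }k\ge1,\ \epsilon>0 .
\end{align}
Examples are $\exp(-\log^2|t|)$ and $\exp(-1/|t|)$. Admissible rates can tend to zero as fast as one wishes (Lemma \ref{lem-rate}). We fix a unit vector $\chi\in\mathbb C^2$. Our blow-up profiles have the form
\begin{align}\label{profile}
Q=(Q_1,\dots,Q_n),\qquad Q_j(x)=\frac{a_j}{(1+|x|^2)^{3/2}}\begin{bmatrix}\chi\\-ip_j(\boldsymbol\sigma\cdot x)\chi\end{bmatrix}.
\end{align}

\begin{thm}\label{thm-two}
Let $n=2$, $(e_1,g_1)=(2,1)$ and $(e_2,g_2)=(-\sqrt3,0)$. Let $Q$ be given by \eqref{profile} with $(a_1^2,p_1)=(6\sqrt3,1/\sqrt3)$ and $(a_2^2,p_2)=(6,-1)$. Then for all masses, all $b\ge0$ and every admissible rate $\lambda$, there exist $T>0$ and a solution $\psi\in C^\infty([-T,0)\times\mathbb R^3)$ of \eqref{main-eq}, supported in $\{|x|\le3\}$, with the following properties.
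\begin{enumerate}[\rm(i)]
\item There is a bounded, compactly supported $\psi^*$ such that
\begin{align}\label{bubbling}
\psi(t)-\lambda(t)^{-\frac32}Q\Big(\frac{\cdot}{\lambda(t)}\Big)\to\psi^*\quad\text{in }L^2_x\quad\text{as }t\uparrow0 .
\end{align}
\item For every $s>0$ we have $\liminf_{t\uparrow0}\lambda(t)^s\|\psi(t)\|_{H^s}>0$.
\item For every $\sigma\ge0$ we have $\sup_{-T\le t<0}\|\psi(t)\|_{L^{2,\sigma}_x}<\infty$.
\end{enumerate}
\end{thm}

In particular the datum $\psi(-T)$ belongs to $C_0^\infty$, and the solution has no continuation in $C_tL^2_x$ up to $t=0$. The charges $\|Q_1\|_{L^2_x}^2=3\sqrt3\,\pi^2$ and $\|Q_2\|_{L^2_x}^2=6\pi^2$ collapse to the origin. By (iii), no amount of angular regularity prevents this. By (ii), there is no universal upper bound on the blow-up rate of smooth solutions.

The example is not isolated. With three spinors it suffices that the net self-couplings $e_j^2-g_j^2$ have a common positive value and that the charges alternate in sign.

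\begin{thm}\label{thm-three}
Let $n=3$, $|g_1|<|g_2|<|g_3|$, $\delta>0$, and $e_j=(-1)^{j+1}(\delta^2+g_j^2)^{1/2}$. Then the conclusion of Theorem \ref{thm-two} holds with an explicit profile $Q\ne0$ which depends only on the coupling constants.
\end{thm}

The $g_j$ may be arbitrarily small. Thus the electrostatic system with charges $(1,-1,1)$ is a limit of systems which blow up.

\subsection*{Blow-up for a single equation}
If we keep the conservation of charge but give up the Hamiltonian structure, one spinor is enough. It suffices to insert a constant matrix into \eqref{scalar-eq}.

\begin{thm}\label{thm-one}
For all $m\in\mathbb R$ and $b\ge0$, the conclusion of Theorem \ref{thm-two} holds for
\begin{align}\label{single-eq}
-i\gamma^\mu\partial_\mu\psi+m\psi=\big(V_b*(\psi^\dagger\gamma^0\psi)\big)(1-2\gamma^0)\psi,
\end{align}
with $Q$ replaced by its first component $Q_1$.
\end{thm}

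These theorems do not decide the large data problem for \eqref{scalar-eq} itself, nor for generic coupling constants in \eqref{main-eq}. Our construction starts from a static solution of the system with $m_j=b=0$. In the Hamiltonian case the Pohozaev identity for such a solution reads $\int|\nabla A|^2=\int|\nabla\phi|^2$, so the method needs both interactions.

\subsection*{Strategy of proof}
The spinor \eqref{profile} is a variant of the zero mode of Loss and Yau \cite{lossyau}. It solves a static Dirac equation with potentials proportional to $(1+|x|^2)^{-1}$. We choose the coupling constants so that the densities of $Q$ generate exactly these potentials.

Concentration of a static solution at a prescribed rate was first obtained for critical wave equations by Krieger, Schlag and Tataru; see \cite{kst} and also \cite{dhks}. Those constructions rest on the spectral theory of the linearised operator. In our problem that operator is non-local and strongly indefinite, and we use no information on its spectrum.

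\subsubsection*{Interior region}
In spherical symmetry we may forget the conditions on $A$ and $\phi$ at infinity and solve the system as an evolution equation in $r=|x|$, starting from the axis $r=0$. This exchange of time and space is familiar from one-dimensional control theory \cite{zuazua}. On the axis we prescribe the values of a concentrating profile. The singular term of the radial Dirac operator is dissipative in the direction of increasing $r$, and the critical terms are absorbed by a bounded weight and Hardy's inequality. After one explicit correction of the profile, the remainder is smooth in $t$ through the blow-up time.

\subsubsection*{Exterior region}
The potentials obtained in this way do not vanish at infinity. For $A$ the discrepancy is a function of $t$, which a gauge transformation removes. For $\phi$ it is $\mu(t)\sinh(br)/(br)$, with a smooth function $\mu$ on which we have no further information. This is the difficulty caused by the non-local nonlinearity.

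We cancel $\mu$ by placing two thin spherical waves near $r=2$, one outgoing and one incoming. To leading order, their contribution to $\mu$ is the convolution of their profiles. Thus we have to solve a nonlinear perturbation of the factorisation problem $f_0*f=\mu$ with both factors smooth. We do so by a contraction argument in a Fourier algebra. Its weight is an infinite product of the kind used by Dixmier and Malliavin \cite{dixmal}.

\subsection*{Organisation}
Section 2 contains the algebraic conditions on the couplings, the radial reduction, and the function spaces. In Section 3 we derive the three theorems from an interior statement (Proposition \ref{prop-int}) and an exterior statement (Proposition \ref{prop-ext}). These are proved in Sections 4 and 5.

\subsection*{Notation}
We write $a\lesssim a'$ for $a\le Ca'$, and $a\approx a'$ if also $a'\lesssim a$. The constants may depend on the parameters of the system, the rate $\lambda$, the number of derivatives, and the arbitrarily small exponent $\epsilon>0$. The Fourier transform is $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and $\mathcal S$ is the Schwartz class. We put $\mathbb T=\mathbb R/2\mathbb Z$. For $b=0$, the quotient $\sinh(bs)/b$ means $s$.

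\section{Preliminary setup}

\subsection{Algebraic conditions}
To treat \eqref{main-eq} and \eqref{single-eq} together we consider
\begin{align}\label{gen-eq}
i\partial_t\psi_j=(-i\alpha\cdot\nabla+m_j\beta)\psi_j+(e_jA+h_j\phi-g_j\phi\beta)\psi_j,\qquad j=1,\dots,n,
\end{align}
with $A$ and $\phi$ as in \eqref{main-eq} and $h_j\in\mathbb R$. The system \eqref{main-eq} is the case $h_j=0$. The equation \eqref{single-eq} is the case $n=1$, $(e_1,g_1,h_1)=(0,1,2)$.

We say that \eqref{gen-eq} satisfies \emph{condition} (B) if there are real numbers $A_*$, $\phi_*\ne0$, $\phi_0$, $a_j$, $p_j\ne0$ and $\nu_j$ such that, identically in $s$,
\begin{gather}
e_jA_*+(h_j\mp g_j)\phi_*=3p_j^{\pm1},\label{B1}\\
\sum_je_ja_j^2(1+p_j^2s)=A_*(6-2s),\qquad\sum_jg_ja_j^2(1-p_j^2s)=\phi_*(6-2s),\label{B2}\\
\begin{gathered}
\sum_je_ja_j^2\big[\kappa_j(1+s)+\nu_j(1+p_j^2s)\big]=0,\\
\sum_jg_ja_j^2\big[\kappa_j(1+s)+\nu_j(1-p_j^2s)\big]=0,
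\end{gathered}\label{B3}
\end{gather}
where
\begin{align*}
\kappa_j=-\frac{2(m_j-g_j\phi_0)}{3p_j+p_j^{-1}} .
\end{align*}
The relations \eqref{B1} and \eqref{B2} make \eqref{profile} a static solution for $m_j=b=0$. The relations \eqref{B3} will take care of the masses. Since $\phi_*\neq0$, we have $Q\ne0$ and some $g_j\ne0$. We assume (B) in what follows, and we verify it in Section 3.

\subsection{Spherically symmetric spinors}
For complex functions $u,v$ of $r=|x|$ let
\begin{align*}
\mathbf S(u,v)(x)=\begin{bmatrix}u(r)\chi\\ iv(r)\,r^{-1}(\boldsymbol\sigma\cdot x)\chi\end{bmatrix}.
\end{align*}
This is the lowest partial wave, see \cite{thaller}. For $\Psi=\mathbf S(u,v)$ we have
\begin{gather*}
-i\alpha\cdot\nabla\Psi=\mathbf S\big(\partial_rv+\tfrac2rv,\,-\partial_ru\big),\qquad\beta\Psi=\mathbf S(u,-v),\\
|\Psi|^2=|u|^2+|v|^2,\qquad\Psi^\dagger\beta\Psi=|u|^2-|v|^2 .
\end{gather*}
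We look for solutions of the form
\begin{align}\label{ansatz}
\psi_j=e^{-i\omega_jt}\,\mathbf S(u_j,v_j),\qquad\phi=\phi_0+\varphi,\qquad\omega_j=h_j\phi_0+\tfrac12\kappa_j(3p_j-p_j^{-1}).
\end{align}
Put $U=(u_j,v_j)_{j=1}^n\in\mathbb C^{2n}$ and $F=(A,\varphi)\in\mathbb R^2$. We define $\mathcal D$, $\mathbf c$ and $W(F)$ by their action on the $j$-th pair:
\begin{align*}
\mathcal D(u_j,v_j)&=\big(\partial_rv_j+\tfrac2rv_j,\,-\partial_ru_j\big),\\
\mathbf c\,(u_j,v_j)&=\big(-3p_j\kappa_ju_j,\ p_j^{-1}\kappa_jv_j\big),\\
W(F)(u_j,v_j)&=\big(W_j^+u_j,\,W_j^-v_j\big),\qquad W_j^\pm=e_jA+(h_j\mp g_j)\varphi .
\end{align*}
The two entries of $\mathbf c$ equal $-\omega_j+h_j\phi_0\pm(m_j-g_j\phi_0)$. We also need the operator $\mathcal P=\operatorname{diag}(-\Delta,-\Delta+b^2)$ on radial functions, and the symmetric real-bilinear map
\begin{align*}
\mathcal B(U,\widetilde U)=\operatorname{Re}\sum_j\Big(e_j(\overline{u_j}\widetilde u_j+\overline{v_j}\widetilde v_j),\ g_j(\overline{u_j}\widetilde u_j-\overline{v_j}\widetilde v_j)\Big).
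\end{align*}
If we replace the two convolutions by the corresponding differential equations, \eqref{gen-eq} becomes
\begin{align}
i\partial_tU&=\big(\mathcal D+\mathbf c+W(F)\big)U,\label{rad-D}\\
\mathcal PF&=\mathcal B(U,U)-(0,b^2\phi_0).\label{rad-P}
\end{align}
No condition at $r=\infty$ is included in \eqref{rad-D}--\eqref{rad-P}. The non-decaying part of $\phi$ is measured by
\begin{align}\label{mu}
\mu:=e^{-br}(\partial_r+b)(r\phi),\qquad\text{for which}\qquad\partial_r\mu=-re^{-br}\sum_jg_j(|u_j|^2-|v_j|^2).
\end{align}
A right inverse of $\mathcal P$ is $\mathcal G=\operatorname{diag}(\mathcal G_0,\mathcal G_b)$, where
\begin{align}\label{green}
\mathcal G_bf(r)=-\frac1r\int_0^r\frac{\sinh b(r-s)}{b}\,sf(s)\,ds .
\end{align}
For $0<r\le1$ it satisfies
\begin{align}\label{green-est}
|\mathcal Gf(r)|\lesssim\int_0^rs|f(s)|\,ds,\qquad|\partial_r\mathcal Gf(r)|\lesssim\int_0^r|f(s)|\,ds .
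\end{align}

\subsection{Admissible rates}

\begin{lem}\label{lem-rate}
For every continuous $G:(-1,0)\to\mathbb R$ there is an admissible rate with $1/\lambda(t)\ge G(t)$ for $t$ near $0$.
\end{lem}

\begin{proof}
Choose $1\le L_k\to\infty$ with $L_k\ge G(t)$ for $2^{-k-1}\le e|t|\le2^{-k}$. Let $H(s)=\sum_{k\ge1}2^{-k}e^{-s/L_k}$, define $f(t)>0$ by $H(f(t))=|t|$, and put $\lambda=e^{-f}$. Since $H(L_k)\ge2^{-k}/e$, we have $f(t)\ge L_k$ for $e|t|\le2^{-k}$. Hence $\lambda\to0$, and $1/\lambda\ge f\ge G$ near $0$. From $|H^{(l)}|\le|H'|$ for $l\ge1$ we get $|f^{(l)}|\lesssim|H'(f)|^{-l}$. Finally $|H'(f)|\ge2^{-k}L_k^{-1}\lambda^{1/L_k}$ for every $k$, which gives \eqref{rate}.
\end{proof}

Only the values of $\lambda$ near $t=0$ matter in the theorems. We may therefore regard $\lambda$ as an even function on $\mathbb T$ with $\lambda(0)=0$, which for $t\ne0$ is smooth, takes values in $(0,1]$, and satisfies \eqref{rate}. We set
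\begin{align*}
\rho=\rho(t,r)=(\lambda(t)^2+r^2)^{1/2}.
\end{align*}
We write $f=\mathbf O(\lambda^{\mathfrak a}\rho^{-\mathfrak d})$ if
\begin{align*}
|\partial_t^k(r\partial_r)^lf|\lesssim\lambda^{\mathfrak a-\epsilon}\rho^{-\mathfrak d}\qquad(t\ne0,\ 0<r\le1)
\end{align*}
for all $k,l\ge0$ and $\epsilon>0$. These classes are preserved by $\partial_t$, and the exponents add under multiplication. By \eqref{rate},
\begin{align*}
\lambda^{\mathfrak a}\rho^{-\mathfrak d}=\mathbf O(\lambda^{\mathfrak a}\rho^{-\mathfrak d}),\qquad r=\mathbf O(\rho),\qquad\lambda'/\lambda=\mathbf O(1),\qquad\log(\rho/\lambda)=\mathbf O(1).
\end{align*}
Suppose that $f=\mathbf O(\lambda^{\mathfrak a}\rho^{-\mathfrak d})$ with $0<\mathfrak a\le\mathfrak d$. As $t\to0$, all derivatives of $f$ tend to zero locally uniformly in $r>0$. Hence $f$ extends to a smooth function on $\mathbb T\times(0,1]$. Since $\lambda,r\le\rho$, we also have
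\begin{align}\label{symbol}
\|f(\cdot,r)\|_{C^k(\mathbb T)}\lesssim r^{\mathfrak a-\mathfrak d-\epsilon}.
\end{align}

\subsection{Adapted function spaces}
Let $\varpi\ge1$ be an even weight on $\mathbb R$. We define spaces $X_1,X_2$ of functions on $\mathbb R$ and a space $X$ of functions on $\mathbb R^2$ by the norms
\begin{align*}
\|f\|_{X_l}=\|\varpi^l\widehat f\,\|_{L^\infty(\mathbb R)}\quad(l=1,2),\qquad\|G\|_X=\|\varpi(\xi)\varpi(\xi')\widehat G(\xi,\xi')\|_{L^\infty(\mathbb R^2)} .
\end{align*}

\begin{lem}\label{lem-space}
Let $\mathfrak F_1\subset\mathcal S(\mathbb R)$ and $\mathfrak F_2\subset\mathcal S(\mathbb R^2)$ be bounded sets. Then $\varpi$ can be chosen so that the following hold.
\begin{enumerate}[\rm(a)]
\item $X_1,X_2,X$ are Banach spaces of smooth functions. The set $\mathfrak F_1$ is bounded in $X_2\subset X_1$, and $\mathfrak F_2$ is bounded in $X$.
\item Multiplication and complex conjugation are bounded operations on $X_1$ and on $X$. Convolution with a finite measure is bounded on $X$ by the total variation. Moreover $\|f\otimes\widetilde f\|_X=\|f\|_{X_1}\|\widetilde f\|_{X_1}$.
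\item For compactly supported $G\in X$, the function $\mathcal TG(s)=\int G(y,y+s)\,dy$ satisfies $\|\mathcal TG\|_{X_2}\le\|G\|_X$.
\item There is a real even $f_0\in X_1$, supported in $[-1,1]$, such that $f\mapsto f_0*f$ is an isomorphism from $X_1$ onto $X_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a real even $\eta_0\in C_0^\infty(-1,1)$ with $\eta_0\not\equiv0$ and $\widehat{\eta_0}\ge0$, and add it to $\mathfrak F_1$. The function
\begin{align*}
B(\xi)=\sup\big\{|\widehat f(\Xi)|^{1/2}:f\in\mathfrak F_1\cup\mathfrak F_2,\ |\Xi|\ge|\xi|\big\}
\end{align*}
is bounded and decays faster than any power. Put $\varpi_0=(1+|\xi|)^2$ and $\varpi_k=(1+|\xi|/L_k)\varpi_{k-1}$, where $L_k\ge2^k$ is so large that $|\xi|\varpi_{k-1}B\le2^{-k}L_k$ on $\mathbb R$. Then
\begin{align*}
\varpi(\xi)=(1+|\xi|)^2\prod_{k\ge1}\Big(1+\frac{|\xi|}{L_k}\Big)
\end{align*}
grows faster than any power, and $\varpi B\le\varpi_0B+1$ is bounded. We have $|\widehat f(\xi)|\le B(\xi)^2$ on $\mathfrak F_1$ and $|\widehat G(\xi,\xi')|\le B(\xi)B(\xi')$ on $\mathfrak F_2$. This proves (a).

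Both $\varpi$ and $\varpi/\varpi_0$ are submultiplicative, and $\varpi_0^{-1}*\varpi_0^{-1}\lesssim\varpi_0^{-1}$. Hence $\varpi^{-1}*\varpi^{-1}\lesssim\varpi^{-1}$, which gives the product estimates. The rest of (b) is clear, and (c) follows from $\widehat{\mathcal TG}(\xi)=\widehat G(-\xi,\xi)$.

For (d), let $f_0$ be the product of $\eta_0$ and the inverse Fourier transform of $\varpi^{-1}$. Then $2\pi\widehat{f_0}=\widehat{\eta_0}*\varpi^{-1}$. We have
\begin{align*}
\varpi(\xi')^{-1}\le\frac{\varpi(\xi)}{\varpi(\xi-\xi')}\le\varpi(\xi'),
\end{align*}
and $\widehat{\eta_0}\,\varpi$ is non-negative and integrable. Therefore $\widehat{f_0}\approx\varpi^{-1}$.
\end{proof}

\section{Proof of Theorems \ref{thm-two}, \ref{thm-three} and \ref{thm-one}}

The three theorems are special cases of the following one.

\begin{thm}\label{thm-gen}
If \eqref{gen-eq} satisfies {\rm(B)}, then for all $b\ge0$ and every admissible rate it has a solution as in Theorem \ref{thm-two}, with $Q$ given by \eqref{profile}.
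\end{thm}

We denote the rescaled profile and its potentials by $U^0=(u_j^0,v_j^0)_j$ and $F^0$:
\begin{align}\label{U0}
u_j^0=\frac{a_j\lambda^{3/2}}{\rho^3},\qquad v_j^0=-\frac{p_ja_j\lambda^{1/2}r}{\rho^3},\qquad F^0=(A^0,\varphi^0)=\frac{\lambda}{\rho^2}(A_*,\phi_*).
\end{align}
Thus $\mathbf S(u_j^0,v_j^0)=\lambda^{-3/2}Q_j(\cdot/\lambda)$. The proof of Theorem \ref{thm-gen} rests on two propositions.

\begin{prop}\label{prop-int}
There exist $r_1\in(0,1]$ and a smooth solution $(U,F)$ of \eqref{rad-D}--\eqref{rad-P} on $\mathbb T\times(0,r_1]$ such that
\begin{align*}
U=U^0+U^1+w,\qquad U^1=\mathbf O(\lambda^{1/2}\rho^{-1}),\qquad\|w(\cdot,r)\|_{C^k(\mathbb T)}\lesssim r^{1/8}
\end{align*}
for all $k\ge0$. As functions of $(t,x)$, the spinors $\mathbf S(u_j,v_j)$ and the potentials $F$ are smooth on $\{t\ne0,\ |x|<r_1\}$.
\end{prop}

\begin{prop}\label{prop-ext}
Let $r_1\le1$, and let $(U,F)$ be a smooth solution of \eqref{rad-D}--\eqref{rad-P} on $\mathbb T\times(0,r_1]$. Then there exist $T>0$ and a smooth solution on $[-T,T]\times(0,\infty)$ which agrees with $(U,F)$ for $r\le r_1/4$, and which satisfies $U=0$ and $\mu=0$ for $r\ge3$.
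\end{prop}

\begin{proof}[Proof of Theorem \ref{thm-gen}]
We apply Proposition \ref{prop-ext} to the solution of Proposition \ref{prop-int}, and define $\psi$ and $\phi$ by \eqref{ansatz}. For $-T\le t<0$ the functions $\psi$, $A$ and $\phi$ are smooth on $\mathbb R^3$, and $\psi$ is supported in $\{|x|\le3\}$.

Since $\mu=0$ for $r\ge3$, the function $\phi(t)$ is a multiple of $V_b$ in that region. Hence $\phi-V_b*\sum g_k\psi_k^\dagger\beta\psi_k$ tends to zero at infinity and lies in the kernel of $-\Delta+b^2$. It vanishes by the maximum principle.

The difference $A-V_0*\sum e_k|\psi_k|^2$ is smooth, radial and harmonic. Thus it is a function $A_\infty(t)$ of time alone. Evaluation at $r=3$ gives $A_\infty(t)=\partial_r(rA)(t,3)$, which is smooth on $[-T,T]$. After multiplying $\psi_j$ by $\exp\big(ie_j\int_0^tA_\infty\big)$ we obtain a solution of \eqref{gen-eq}.

Now let $t\uparrow0$. All phase factors tend to $1$. In $L^2(r^2dr)$, the norm of $U^1$ on $\{r\le r_1\}$ and the norm of $U^0$ on $\{r\ge r_1/4\}$ are $O(\lambda^{1/4})$. Moreover $w(t)\to w(0)$ uniformly on $\{r\le r_1/4\}$, and $U(t)\to U(0)$ uniformly on $\{r\ge r_1/4\}$. This proves (i).

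By (i), $\lambda^{3/2}\psi(t,\lambda\,\cdot)$ converges weakly to $Q$ in $L^2_x$. Lower semicontinuity of the $\dot H^s$-norm gives (ii). The components of $\psi$ contain only spherical harmonics of degree $0$ and $1$, so (iii) follows from the conservation of charge.
\end{proof}

It remains to check (B) in each case.

\begin{proof}[Proof of Theorem \ref{thm-two}]
Take $A_*=\phi_*=\sqrt3$. Then \eqref{B1} holds with $p_1=1/\sqrt3$ and $p_2=-1$. The relations \eqref{B2} read
\begin{align*}
12\sqrt3\Big(1+\frac s3\Big)-6\sqrt3(1+s)=\sqrt3(6-2s),\qquad6\sqrt3\Big(1-\frac s3\Big)=\sqrt3(6-2s).
\end{align*}
Take $\phi_0=m_1$, so that $\kappa_1=0$. Since $p_2^2=1$ and $g_2=0$, the relations \eqref{B3} hold with $\nu_1=0$ and $\nu_2=-\kappa_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-three}]
The substitution $(e_j,g_j,\psi)\mapsto(e_j/\delta,g_j/\delta,\delta\psi)$ reduces the problem to $\delta=1$. Let $q_j=\big((1+g_j^2)^{1/2}+|g_j|\big)^2$, so that $1\le q_1<q_2<q_3$. The Vandermonde system
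\begin{align}\label{vander}
\sum_jd_jq_j^{-1}=36,\qquad\sum_jd_j=0,\qquad\sum_jd_jq_j=-12
\end{align}
has the solution
\begin{align*}
d_j=\frac{q_j(36q_kq_l-12)}{(q_j-q_k)(q_j-q_l)},\qquad\{j,k,l\}=\{1,2,3\}.
\end{align*}
The sign of $d_j$ is $(-1)^{j+1}$. Put $p_j=(-1)^{j+1}\sqrt{q_j}$ and $a_j^2=d_j/p_j>0$. Then $e_j=\frac12(p_j^{-1}+p_j)$ and $|g_j|=\frac12|p_j^{-1}-p_j|$.

Replacing $\psi_j$ by $\gamma^5\psi_j$ changes the signs of $g_j$ and $m_j$ and nothing else. As the masses are arbitrary, we may assume that $g_j=\frac12(p_j^{-1}-p_j)$. Then \eqref{B1} holds with $A_*=\phi_*=3$, and
\begin{align*}
e_ja_j^2=\tfrac12d_j(q_j^{-1}+1),\qquad g_ja_j^2=\tfrac12d_j(q_j^{-1}-1).
\end{align*}
Hence \eqref{B2} follows from \eqref{vander}. Take $\phi_0=0$. Comparing coefficients, we find that \eqref{B3} is equivalent to
\begin{align*}
\sum_jd_jq_j^{-1}(\nu_j+\kappa_j)=\sum_jd_j(\nu_j+\kappa_j)=\sum_jd_j(q_j\nu_j+q_j^{-1}\kappa_j)=0 .
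\end{align*}
This is a system for $d_j\nu_j$ with the same matrix as \eqref{vander}. Since $d_j\ne0$, it determines the $\nu_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-one}]
Take $A_*=0$, $\phi_*=\sqrt3$, $(a_1^2,p_1)=(6\sqrt3,1/\sqrt3)$, $\phi_0=m$ and $\nu_1=0$.
\end{proof}

\section{Interior solution: Proof of Proposition \ref{prop-int}}

\subsection{Correction of the profile}
Let $\mathcal H=\mathcal D+W(F^0)$. In this subsection we work with one pair $(u_j,v_j)$ at a time and drop the index $j$. By \eqref{B1}, the entries of $W(F^0)$ are $W^\pm=3p^{\pm1}\lambda\rho^{-2}$. Differentiating \eqref{U0}, we get
\begin{align}\label{static}
\partial_rv^0+\tfrac2rv^0=-W^+u^0,\qquad\partial_ru^0=W^-v^0,
\end{align}
that is, $\mathcal HU^0=0$. Next,
\begin{align*}
-\Delta\frac{\lambda}{\rho^2}=\frac{\lambda(6\lambda^2-2r^2)}{\rho^6},\qquad|u^0|^2\pm|v^0|^2=\frac{a^2\lambda(\lambda^2\pm p^2r^2)}{\rho^6}.
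\end{align*}
Thus \eqref{B2} with $s=r^2/\lambda^2$ gives
\begin{align}\label{static-P}
-\Delta F^0=\mathcal B(U^0,U^0).
\end{align}

\begin{lem}\label{lem-corr}
There is $U^1=\mathbf O(\lambda^{1/2}\rho^{-1})$ such that
\begin{align*}
\mathcal HU^1=(i\partial_t-\mathbf c)U^0,\qquad\mathcal B(U^0,U^1)=0 .
\end{align*}
\end{lem}

\begin{proof}
Let $\Theta=3(p+p^{-1})\lambda\log(\rho/\lambda)$, so that $\partial_r\Theta=r(W^++W^-)$. We put $U^1=U^{1,1}+U^{1,2}$, where
\begin{align*}
U^{1,1}=-\frac{i\lambda'}{2\lambda}\big(\Theta u^0-rv^0,\ \Theta v^0+ru^0\big),\qquad
U^{1,2}=\Big(\frac{\kappa\rho^2}{\lambda}u^0,\,0\Big)+\nu\lambda(u^0,v^0).
\end{align*}
Since $u^0=\mathbf O(\lambda^{3/2}\rho^{-3})$, $v^0=\mathbf O(\lambda^{1/2}\rho^{-2})$ and $\Theta=\mathbf O(\lambda)$, both terms are $\mathbf O(\lambda^{1/2}\rho^{-1})$.

We have
\begin{align*}
\mathcal H(\Theta u^0,\Theta v^0)&=r(W^++W^-)(v^0,-u^0),\\
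\mathcal H(-rv^0,ru^0)&=\big(3u^0+r\partial_ru^0-rW^+v^0,\ v^0+r\partial_rv^0+rW^-u^0\big).
\end{align*}
By \eqref{static}, the sum of the two lines is $(3+2r\partial_r)(u^0,v^0)$. On the other hand, $\partial_tU^0=-\frac{\lambda'}{2\lambda}(3+2r\partial_r)U^0$ by scaling. Hence $\mathcal HU^{1,1}=i\partial_tU^0$. Since $\rho^2u^0/\lambda=a\lambda^{1/2}/\rho$, we also get
\begin{align*}
\mathcal HU^{1,2}=\big(3p\kappa u^0,\,-p^{-1}\kappa v^0\big)=-\mathbf c\,U^0 .
\end{align*}

Finally, $U^0$ is real and $U^{1,1}$ is imaginary, so $\mathcal B(U^0,U^{1,1})=0$. With $s=r^2/\lambda^2$ we have
\begin{align*}
u^0u^{1,2}\pm v^0v^{1,2}=\frac{a^2\lambda^4}{\rho^6}\big[\kappa(1+s)+\nu(1\pm p^2s)\big].
\end{align*}
Thus $\mathcal B(U^0,U^{1,2})=0$ by \eqref{B3}.
\end{proof}

We seek the solution in the form
\begin{align}\label{decomp}
U=U^0+U^1+w,\qquad F=F^0+F^1[w]+F^2[w],
\end{align}
where
\begin{align*}
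F^1[w]=2\mathcal G\mathcal B(U^0,w),\qquad F^2[w]=\mathcal G\Big(\mathcal B(U^1+w,U^1+w)-\big(0,b^2(\phi_0+\varphi^0)\big)\Big).
\end{align*}
By \eqref{static-P} and Lemma \ref{lem-corr}, the equation \eqref{rad-P} holds for every bounded $w$. The equation \eqref{rad-D} becomes
\begin{align}\label{w-eq}
(i\partial_t-\mathcal D-\mathcal L)w=\mathcal R(w),
\end{align}
with
\begin{align*}
\mathcal Lw&=W(F^0)w+W(F^1[w])U^0,\\
\mathcal R(w)&=-(i\partial_t-\mathbf c)U^1+\mathbf c\,w+W(F^1[w])(U^1+w)+W(F^2[w])(U^0+U^1+w).
\end{align*}
The real-linear operator $\mathcal L$ contains all the scale-critical terms.

\subsection{Linear estimate}
The next estimate is uniform in the initial radius $r_0$.

\begin{lem}\label{lem-lin}
Let $0<r_0<R\le1$. Suppose that $w$ is continuous on $\mathbb T\times(0,R]$, vanishes for $r\le r_0$, is $C^1$ on $\mathbb T\times[r_0,R]$, and solves $(i\partial_t-\mathcal D-\mathcal L)w=f$ there. Then
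\begin{align*}
\|w(\cdot,R)\|_{L^2(\mathbb T)}\lesssim\int_{r_0}^R\|f(\cdot,r)\|_{L^2(\mathbb T)}\,dr .
\end{align*}
\end{lem}

\begin{proof}
Write $w=(\mathsf u_j,\mathsf v_j)_j$ and $\mathcal Lw+f=(k_j,l_j)_j$. The equation reads
\begin{align}\label{sideways}
\partial_r\mathsf u_j=-i\partial_t\mathsf v_j+l_j,\qquad\partial_r\mathsf v_j=i\partial_t\mathsf u_j-\tfrac2r\mathsf v_j-k_j .
\end{align}
Let $J=2\operatorname{Im}\sum_j\overline{\mathsf u_j}\mathsf v_j$, so that $|J|\le|w|^2$. The singular term contributes $-\frac4r\sum_j|\mathsf v_j|^2\le0$ to $\partial_r|w|^2$. Therefore
\begin{align}\label{flux}
\partial_r|w|^2\le\partial_tJ+2|w|\big(|\mathcal Lw|+|f|\big).
\end{align}
From $|U^0|\lesssim\lambda^{1/2}\rho^{-2}$, $|F^0|\lesssim\lambda\rho^{-2}$ and \eqref{green-est} we obtain
\begin{align}\label{L-est}
|\mathcal Lw(t,r)|\le C_0\frac{\lambda}{\rho^2}\Big(|w(t,r)|+\int_0^r\frac{|w(t,s)|}{\rho(t,s)}\,ds\Big).
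\end{align}

We use the weight $\theta=\frac\pi2-\arctan(\lambda/r)$. It is smooth on $\mathbb T\times(0,1]$, takes values in $[0,\frac\pi2]$, and satisfies
\begin{align*}
\partial_r\theta=\frac{\lambda}{\rho^2},\qquad|\partial_t\theta|=\frac{r|\lambda'|}{\rho^2}\lesssim\frac{\lambda^{1/2}}{\rho}\le r^{-1/2}.
\end{align*}
Put $z=e^{-3C_0\theta}|w|$. As $\theta$ is non-decreasing in $r$, the estimates \eqref{flux} and \eqref{L-est} give
\begin{align*}
\partial_rz^2\le\partial_t\big(e^{-6C_0\theta}J\big)+Cr^{-1/2}z^2+2z|f|+2C_0\frac{\lambda}{\rho^2}\Big(z\int_0^r\frac z\rho\,ds-2z^2\Big).
\end{align*}
For fixed $t$ and $R'\le R$, the bound $\rho\ge r$ and Hardy's inequality yield
\begin{align*}
\int_0^{R'}\frac{z}{\rho^2}\int_0^r\frac z\rho\,ds\,dr\le\int_0^{R'}\frac z\rho\cdot\frac1r\int_0^r\frac z\rho\,ds\,dr\le2\int_0^{R'}\frac{z^2}{\rho^2}\,dr .
\end{align*}
Thus the last term in the differential inequality has a non-positive integral over $\mathbb T\times[r_0,R']$. We arrive at
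\begin{align*}
\|z(\cdot,R')\|_{L^2}^2\le\int_{r_0}^{R'}\Big(Cr^{-1/2}\|z\|_{L^2}^2+2\|z\|_{L^2}\|f\|_{L^2}\Big)dr .
\end{align*}
The claim follows from Gronwall's inequality, because $z\approx|w|$.
\end{proof}

\subsection{Nonlinear estimates}
For integers $k\ge0$ let
\begin{align*}
N_k(r)=\sup_{0<s\le r}\|w(\cdot,s)\|_{H^k(\mathbb T)},
\end{align*}
and let $N_{-1}=0$. The norms below are taken in $t$ at a fixed radius $r\le1$.

\begin{lem}\label{lem-nonlin}
If $N_1(r)\le1$, then for $0\le l\le k$
\begin{align*}
\|\mathcal R(w)\|_{H^k}\lesssim r^{-3/4}(1+N_k),\qquad\|[\partial_t^l,\mathcal L]w\|_{L^2}\lesssim r^{-1-\epsilon}N_{k-1}.
\end{align*}
\end{lem}

\begin{proof}
By \eqref{symbol}, for every $k$ we have
\begin{align*}
\|U^0\|_{C^k}\lesssim r^{-\frac32-\epsilon},\qquad\|F^0\|_{C^k}\lesssim r^{-1-\epsilon},\qquad\|U^1\|_{C^k}\lesssim r^{-\frac12-\epsilon}.
\end{align*}
We combine these bounds with \eqref{green-est} and the product estimate
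\begin{align*}
\|f\widetilde f\|_{H^k}\lesssim\|f\|_{H^1}\|\widetilde f\|_{H^k}+\|f\|_{H^k}\|\widetilde f\|_{H^1}.
\end{align*}
This gives
\begin{align*}
\|F^1[w]\|_{H^k}\lesssim r^{\frac12-\epsilon}N_k,\qquad\|F^2[w]\|_{H^k}\lesssim r^{1-2\epsilon}(1+N_k).
\end{align*}
Hence the four terms of $\mathcal R(w)$ are bounded in $H^k$ by constant multiples of
\begin{align*}
r^{-\frac12-\epsilon},\qquad N_k,\qquad r^{-2\epsilon}N_k,\qquad r^{-\frac12-3\epsilon}(1+N_k),
\end{align*}
respectively. This proves the first estimate.

The commutator is a linear combination of the terms
\begin{align*}
W(\partial_t^{i_1}F^0)\partial_t^{i}w,\qquad W\big(\mathcal G\mathcal B(\partial_t^{i_1}U^0,\partial_t^{i}w)\big)\partial_t^{i_2}U^0,
\end{align*}
with $i\le l-1$. Each of them is $O(r^{-1-2\epsilon}N_{k-1})$ in $L^2$, and $\epsilon>0$ is arbitrary.
\end{proof}

\subsection{Proof of Proposition \ref{prop-int}}
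For small $r_0>0$ we set $w=0$ for $r\le r_0$, and we solve \eqref{w-eq} for $r\ge r_0$ with $w(\cdot,r_0)=0$. By \eqref{sideways}, this is an evolution equation in $r$ whose principal part generates a unitary group on $H^k(\mathbb T)$. For $k\ge1$ the other terms are locally Lipschitz, and their values at $r$ depend only on $w$ at radii $\le r$. Hence there is a local solution. By the product estimate, it is smooth and can be continued as long as $N_1$ stays bounded.

Suppose that $N_1(r)\le1$. We apply Lemma \ref{lem-lin} to $\partial_t^lw$, $0\le l\le k$, and then use Lemma \ref{lem-nonlin}. The result is
\begin{align*}
N_k(r)\lesssim\int_0^r\Big(s^{-3/4}\big(1+N_k(s)\big)+s^{-1-\epsilon}N_{k-1}(s)\Big)ds .
\end{align*}
Gronwall's inequality and induction on $k$ give $N_k(r)\lesssim r^{\frac14-\epsilon}$ for all $k$ and all $\epsilon>0$. In particular,
\begin{align}\label{apriori}
N_k(r)\le C_kr^{1/8}\qquad(k\ge1),
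\end{align}
with $C_k$ independent of $r_0$. Fix $r_1\in(0,1]$ with $C_1r_1^{1/8}\le\frac12$. By continuity, the solution exists up to $r=r_1$ and satisfies \eqref{apriori}.

By the equation, $\partial_rw$ is bounded in each $H^k$ on compact subsets of $(0,r_1]$, uniformly in $r_0$. The Arzel\`a--Ascoli theorem and \eqref{apriori} provide a sequence $r_0\to0$ along which the solutions converge in $C([0,r_1];H^k)$ for every $k$. The limit solves \eqref{w-eq} for $0<r\le r_1$ and obeys \eqref{apriori}. By \eqref{sideways} it is smooth for $r>0$. Then \eqref{decomp} is the required solution.

It remains to prove smoothness across $x=0$. Let $I\subset\mathbb T\setminus\{0\}$ be a compact interval. Since $\lambda$ is bounded below on $I$, it follows from \eqref{apriori} and \eqref{green-est} that $\partial_t^kU$, $\partial_t^kF$ and $\partial_t^k\partial_rF$ are bounded on $I\times(0,r_1]$ for every $k$. Hence the Dirac and Poisson equations for $\Psi_j=\mathbf S(u_j,v_j)$ and $F$, and their time derivatives, hold in the sense of distributions on the whole ball $\{|x|<r_1\}$.

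These equations express $\alpha\cdot\nabla\partial_t^k\Psi_j$ and $\Delta\partial_t^kF$ as polynomials in time derivatives of $\Psi_j$, $\overline{\Psi_j}$ and $F$. Suppose that all these time derivatives belong to $L^\infty(I;W^{l,p}_{\rm loc})$ for every $p<\infty$, as is the case for $l=0$. Then so do their products. Since $\alpha\cdot\nabla$ and $\Delta$ are elliptic, the same holds with $l+1$ in place of $l$. By induction, $\Psi_j$ and $F$ are smooth. \qed

\section{Exterior solution: Proof of Proposition \ref{prop-ext}}

\subsection{Cutting off the spinors}

\begin{lem}\label{lem-cut}
In the setting of Proposition \ref{prop-ext}, there exist $T_0>0$ and a smooth solution of \eqref{rad-D}--\eqref{rad-P} on $[-T_0,T_0]\times(0,\infty)$ which agrees with $(U,F)$ for $r\le r_1/4$, and whose spinor part vanishes for $r\ge1$.
\end{lem}

\begin{proof}
Let $\vartheta(r)$ be smooth, with $\vartheta=1$ for $r\le r_1/2$ and $\vartheta=0$ for $r\ge3r_1/4$. We seek the spinor part in the form $\vartheta U+Z$, where $|t|\le T_0\le r_1/8$ and
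\begin{align}\label{supp}
\operatorname{supp}Z(t)\subset\big[r_1/2-|t|,\ 3r_1/4+|t|\big].
\end{align}
Let $F[Z]$ be the solution on $(0,\infty)$ of the ordinary differential equation \eqref{rad-P}, with $\vartheta U+Z$ in place of $U$, which equals $F$ for $r\le r_1/4$. Then \eqref{rad-D} becomes
\begin{align*}
\big(i\partial_t-\mathcal D-\mathbf c-W(F[Z])\big)Z=[\mathcal D,\vartheta]U+W(F[Z]-F)\vartheta U .
\end{align*}
This is a semilinear symmetric hyperbolic system in one space dimension, with speeds $\pm1$. If \eqref{supp} holds, then $F[Z]=F$ for $r\le r_1/2-|t|$, so the right side is also supported as in \eqref{supp}. Hence the Picard iteration with $Z(0)=0$ preserves \eqref{supp}.

The coefficients are smooth on this region. The map $Z(t)\mapsto F[Z](t)$ is a continuous polynomial of degree two on $H^k(r_1/4,r_1)$ for $k\ge1$. The iteration therefore converges in $C([-T_0,T_0];H^1)$ if $T_0$ is small, and higher regularity persists by the product estimate.
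\end{proof}

From now on $(U,F)$ denotes the solution of Lemma \ref{lem-cut}. By \eqref{mu}, the quantity $\mu$ does not depend on $r$ for $r\ge1$. We denote its value by $\mu_\infty(t)$. This is a smooth function on $[-T_0,T_0]$.

\subsection{Equations of a thin shell}
After relabelling we may assume that $g_1\ne0$. We add to $U$ a function $\widetilde U$ supported in $\{1<r<3\}$, whose only non-zero pair is the first one, denoted by $(\widetilde u,\widetilde v)$. We replace $F$ by
\begin{align*}
\widetilde F=F+\mathcal G\mathcal B(\widetilde U,\widetilde U).
\end{align*}
Then \eqref{rad-P} holds and $\widetilde F=F$ for $r\le1$. Hence $(U+\widetilde U,\widetilde F)$ is a solution as soon as $\widetilde U$ solves \eqref{rad-D} with the potentials $\widetilde F$.

Let $Y_\pm=r(\widetilde u\pm i\widetilde v)$, and write the first two entries of $\mathbf c+W(\widetilde F)$ as $\mathsf V\pm\mathsf M$. The equation for $\widetilde U$ is equivalent to
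\begin{align}\label{char}
(\partial_t\pm\partial_r)Y_\pm=\Big(\pm\frac1r-i\mathsf M\Big)Y_\mp-i\mathsf VY_\pm,
\end{align}
and we have
\begin{align*}
\mathcal B(\widetilde U,\widetilde U)=\frac1{r^2}\Big(\frac{e_1}2\big(|Y_+|^2+|Y_-|^2\big),\ g_1\operatorname{Re}\big(\overline{Y_+}Y_-\big)\Big).
\end{align*}
For a small parameter $T>0$ we rescale by
\begin{align*}
t=T\tau,\qquad r=2+Tx,\qquad Y_\pm=T^{-1/2}Z_\pm(\tau,x).
\end{align*}
In the rest of this section $x$ is a real variable. Then \eqref{char} takes the form
\begin{align}\label{shell}
(\partial_\tau\pm\partial_x)Z_\pm=T\,\mathcal N_\pm(Z),\qquad\mathcal N_\pm(Z)=\Big(\pm\frac1r-i\mathsf M\Big)Z_\mp-i\mathsf VZ_\pm .
\end{align}
Let $K(r)=e^{-br}/r$. By \eqref{mu}, the new solution has $\mu=0$ for $r\ge3$ exactly when
\begin{align}\label{constraint}
g_1\int K(2+Tx)\operatorname{Re}\big(\overline{Z_+}Z_-\big)(\tau,x)\,dx=\mu_\infty(T\tau).
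\end{align}
We shall solve \eqref{shell} and \eqref{constraint} for $|\tau|\le1$, with $Z=(Z_+,Z_-)$ supported in the trapezoid
\begin{align*}
\Sigma=\{(\tau,x):|\tau|\le2,\ |x|\le8+\tau\}.
\end{align*}

We choose the following real cut-off functions in $C_0^\infty(\mathbb R)$:
\begin{itemize}
\item $\eta=1$ on $[-1,1]$, and $\eta$ is supported in $[-2,2]$;
\item $\zeta=1$ on $[-3,3]$, and $\zeta$ is supported in $[-4,4]$;
\item $\zeta_1=1$ on $[-12,12]$.
\end{itemize}
We also fix $\zeta_\Sigma\in C_0^\infty(\mathbb R^2)$ with $\zeta_\Sigma=1$ on $\Sigma$. Let $T_1>0$ be so small that, for $T\le T_1$, the support of $\zeta_\Sigma$ corresponds to a subset of $\{|t|<T_0,\ 1<r<3\}$.

Let $Z$ be supported in $\Sigma$, and let $\mathcal Q$ be a quadratic expression in $Z$ and $\overline Z$. By \eqref{green}, on $\Sigma$ we have
\begin{align*}
\mathcal G_b\Big(\frac{\mathcal Q}{Tr^2}\Big)(\tau,x)=-\frac1r\int_0^{20}\frac{\sinh(bTs)}{b}\,\frac{\mathcal Q}{r}(\tau,x-s)\,ds,
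\end{align*}
and likewise for $\mathcal G_0$. It follows that $\mathcal N_\pm(Z)$ is a fixed finite sum of terms of the types
\begin{align}\label{terms}
\Gamma\,Z_{\pm_1}\qquad\text{and}\qquad\Gamma\,Z_{\pm_1}\cdot\mathfrak m*\big(\widetilde\Gamma\,\overline{Z_{\pm_2}}Z_{\pm_3}\big).
\end{align}
Here the measures $\mathfrak m$ have total variation bounded uniformly in $T\le T_1$. Each coefficient $\Gamma,\widetilde\Gamma$ is the product of $\zeta_\Sigma$ with a fixed smooth function of $(T\tau,2+Tx)$.

We regard functions on $\mathbb R^2$ as functions of the null coordinates
\begin{align*}
y=x-\tau,\qquad y'=x+\tau .
\end{align*}
Let $\mathfrak F_2$ consist of the coefficients in \eqref{terms}, the function $\zeta_\Sigma\,\eta(\tau)$, and the functions
\begin{align*}
\zeta_\Sigma\,\frac1T\Big(\frac{K(2+Tx)}{K(2)}-1\Big),
\end{align*}
for $0<T\le T_1$. Let $\mathfrak F_1$ consist of $\zeta$, $\zeta_1$ and the functions
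\begin{align*}
\mu_T(s)=\frac{\eta(s/2)\,\mu_\infty(Ts/2)}{g_1K(2)},\qquad0<T\le T_1 .
\end{align*}
Both sets are bounded in the Schwartz class. Let $X_1$, $X_2$, $X$ and $f_0$ be given by Lemma \ref{lem-space}; they do not depend on $T$. Let $X_\Sigma$ be the closed subspace of $X\times X$ of pairs supported in $\Sigma$. By \eqref{terms} and Lemma \ref{lem-space}(b), the map $\mathcal N:X_\Sigma\to X_\Sigma$ is bounded and Lipschitz on bounded sets, uniformly in $T$.

\subsection{Proof of Proposition \ref{prop-ext}}
Let $\mathcal I:X_2\to X_1$ be the inverse of convolution with $f_0$. It maps real functions to real functions. Put
\begin{align*}
R=1+\sup_{0<T\le T_1}\|\mathcal I\mu_T\|_{X_1},\qquad\mathbf B=\{f\in X_1:f\text{ is real},\ \|f\|_{X_1}\le R\}.
\end{align*}
For $f\in\mathbf B$ we consider the pair of free waves
\begin{align*}
Z^f=\eta(\tau)\big(f_0(y),\ (\zeta f)(y')\big).
\end{align*}
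It is supported in $\Sigma$, where $|y|,|y'|\le12$. Hence
\begin{align*}
Z^f=\zeta_\Sigma\,\eta(\tau)\big(f_0\otimes\zeta_1,\ \zeta_1\otimes(\zeta f)\big),
\end{align*}
and $f\mapsto Z^f$ is bounded and Lipschitz from $\mathbf B$ to $X_\Sigma$.

We first solve the integral equation
\begin{align}\label{duhamel}
Z_\pm(\tau,x)=Z^f_\pm(\tau,x)+T\eta(\tau)\int_0^4\mathcal N_\pm(Z)(\tau-s,x\mp s)\,ds .
\end{align}
If $(\tau-s,x\mp s)\in\Sigma$ and $s\ge0$, then $|x|\le8+\tau$. Thus the last term is supported in $\Sigma$, and we may replace $\eta$ by $\zeta_\Sigma\eta$ in it. The integral is a convolution with a finite measure. For small $T$, the contraction principle therefore gives a solution $Z=Z(f)\in X_\Sigma$ such that
\begin{align}\label{lip}
\begin{aligned}
\|Z(f)-Z^f\|_{X_\Sigma}&\lesssim T,\\
\big\|(Z(f)-Z^f)-(Z(\widetilde f)-Z^{\widetilde f})\big\|_{X_\Sigma}&\lesssim T\|f-\widetilde f\|_{X_1}
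\end{aligned}
\end{align}
for $f,\widetilde f\in\mathbf B$. This solution is smooth. It satisfies \eqref{shell} for $|\tau|\le1$, because $\mathcal N(Z)$ vanishes at time $\tau-4$.

It remains to choose $f$ so that \eqref{constraint} holds. The operator $\mathcal T$ of Lemma \ref{lem-space} is integration in $x$ at the time $\tau=s/2$. Since $f_0$ is even and supported in $[-1,1]$, we have
\begin{align}\label{main-term}
\mathcal T(Z^f_+Z^f_-)(s)=\int f_0(y)f(y+s)\,dy=f_0*f(s)\qquad\text{for }|s|\le2 .
\end{align}
Define the real function
\begin{align*}
\mathcal E(f)=\mathcal T\Big(\frac{K(2+Tx)}{K(2)}\operatorname{Re}\big(\overline{Z_+(f)}Z_-(f)\big)-Z^f_+Z^f_-\Big).
\end{align*}
By \eqref{lip}, the definition of $\mathfrak F_2$, and Lemma \ref{lem-space}(b) and (c),
\begin{align*}
\|\mathcal E(f)\|_{X_2}\lesssim T,\qquad\|\mathcal E(f)-\mathcal E(\widetilde f)\|_{X_2}\lesssim T\|f-\widetilde f\|_{X_1}.
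\end{align*}
For small $T$, the map $f\mapsto\mathcal I(\mu_T-\mathcal E(f))$ is thus a contraction of $\mathbf B$. Its fixed point satisfies
\begin{align*}
f_0*f+\mathcal E(f)=\mu_T .
\end{align*}
By \eqref{main-term}, the restriction of this identity to $|s|\le2$ is \eqref{constraint} for $|\tau|\le1$.

Consequently $(U+\widetilde U,\widetilde F)$ is a smooth solution of \eqref{rad-D}--\eqref{rad-P} on $[-T,T]\times(0,\infty)$. It agrees with the given solution for $r\le r_1/4$. Its spinor part and the quantity $\mu$ vanish for $r\ge3$. This proves Proposition \ref{prop-ext}, and with it Theorems \ref{thm-two}, \ref{thm-three} and \ref{thm-one}. \qed

\end{document}
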